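\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Lip}{\mathrm{Lip}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[A short proof of $L^p$ estimates for the Stokes-Brinkman limit]{A short proof of the $L^p$ estimates for the Stokes-Brinkman limit in a perforated domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Stokes flow generated in a bounded domain by $N$ translating spheres with radii of order $1/N$. Mecherbet and Hillairet \cite{MH} proved two $L^p$ estimates for its distance to the solution of the Stokes-Brinkman problem. We derive both from one explicit computation around a single sphere. The argument also removes the smallness assumption from the first estimate, and raises the exponent in the second from $1/3$ to $1/2$.
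\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, connected open set. For each $N\geq1$, we are given balls $B_i^N=B(x_i^N,r_i^N/N)\subset\Omega$ and velocities $V_i^N\in\mathbb R^3$, $i=1,\dots,N$. The fluid fills the complement $\mathcal F^N$ of the closed balls in $\Omega$, and its velocity $u^N$ solves
\begin{equation}\label{stokes}
\left\{
\begin{array}{rcll}
-\Delta u^N+\nabla\pi^N&=&0,&\text{in }\mathcal F^N,\\
\div u^N&=&0,&\text{in }\mathcal F^N,
\end{array}\right.
\qquad
\left\{
\begin{array}{rcll}
u^N&=&V_i^N,&\text{on }\partial B_i^N,\\
u^N&=&0,&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
We always extend $u^N$ by $V_i^N$ in $B_i^N$. Desvillettes, Golse and Ricci \cite{DGR} showed that, for well-separated identical spheres, $u^N$ converges to the solution of the Stokes-Brinkman problem
\begin{equation}\label{brinkman}
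-\Delta\bar u+\nabla\bar\pi+\rho\bar u=j,\quad \div\bar u=0\quad\text{in }\Omega,
\qquad \bar u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\rho$ and $j$ are the limiting density and flux of the spheres.

\medskip

This result belongs to the line of work of Cioranescu and Murat \cite{CM} on the Laplace equation and of Allaire \cite{Allaire} on the Stokes equations. It was extended to less dilute clouds in \cite{Hillairet} and to general shapes in \cite{HMS}. The estimates that concern us are those of Mecherbet and Hillairet \cite{MH}. Their proof combines a duality argument with Stokes problems in annuli, force asymptotics and Bogovskii operators. Rates for random clouds in $\mathbb R^3$ came later: Carrapatoso and Hillairet \cite{CH} obtain bounds which are sublinear in the distances between the data, and H\"ofer and Jansen \cite{HJ} obtain the optimal rate for independent particles with a Lipschitz density. G\'erard-Varet \cite{GV} gives a short proof of convergence in $\mathbb R^3$ under weak separation assumptions. It states no rate, and it uses pressure estimates and a Bogovskii operator on the perforated domain.

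\medskip

We work under the assumptions of \cite{MH}. There are positive constants $C_0,R_0,E_0$ such that, for all $N$ and all $i\neq k$,
\begin{gather}
\operatorname{dist}(B_i^N,B_k^N)\geq \frac{C_0}{N^{1/3}},\qquad
\operatorname{dist}(B_i^N,\partial\Omega)\geq \frac{C_0}{N^{1/3}},\tag{H1}\label{H1}\\
0<r_i^N\leq R_0,\tag{H2}\label{H2}\\
\frac1N\sum_{i=1}^N|V_i^N|^2\leq E_0^2.\tag{H3}\label{H3}
\end{gather}
The discrete density and flux are\footnote{The weights $r_i^N$ are missing from the displayed definition in the arXiv version of \cite{MH}, but they are present in its proofs.}
$$
\rho^N=\frac{6\pi}N\sum_{i=1}^N r_i^N\delta_{x_i^N},\qquad
j^N=\frac{6\pi}N\sum_{i=1}^N r_i^NV_i^N\delta_{x_i^N}.
$$
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|_*$ for the norm of $(\mathcal C^{0,1}(\bar\Omega))^*$, and we set $N_0=(4R_0/C_0)^{3/2}$. In the two theorems below, $\rho\in L^\infty(\Omega)$ is nonnegative, $j\in L^2(\Omega)$, and $\bar u$ solves \eqref{brinkman}. The pair $(\rho,j)$ need not be a limit of $(\rho^N,j^N)$.

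\begin{thm}\label{thm1}
Let $p\in\,]1,3/2[$ and $q\in\,]3,\infty[$, and assume that $j\in L^q(\Omega)$. For all $N\geq N_0$,
$$
\|u^N-\bar u\|_p\leq K\left[\|j^N-j\|_*+\|j\|_q\,\|\rho^N-\rho\|_*+\frac{\|j\|_q+E_0}{N^{1/3}}\right],
$$
where $K$ depends only on $R_0,C_0,p,q,\Omega$ and an upper bound for $\|\rho\|_\infty$. If $\rho$ is the weak limit of a subsequence of $(\rho^N)$, then $K$ depends only on $R_0,C_0,p,q,\Omega$.
\end{thm}

\begin{thm}\label{thm2}
Let $p\in\,]1,3/2[$. For all $N\geq N_0$,
$$
\|u^N-\bar u\|_p\leq K\left[\|j^N-j\|_*+\left(\|\rho^N-\rho\|_*+\frac1{N^{1/3}}\right)^{1/2}E_0\right],
$$
where $K$ depends only on $R_0,C_0,p,\Omega$ and $\|\rho\|_\infty$.
\end{thm}

Theorem \ref{thm1} is \cite[Theorem 1.1]{MH} without the assumption that $R_0/C_0^3$ be small. The factor $\|j\|_q$ in front of the density term is not displayed in the arXiv version of that statement. However, the proof given there produces it, and we show in Section \ref{sec_final} that it cannot be dropped. Theorem \ref{thm2} implies \cite[Theorem 1.2]{MH}, where the exponent is $1/3$, because the quantity in parentheses is at most $6\pi R_0+|\Omega|\|\rho\|_\infty+1$.

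\medskip

Two observations make the proof short. The first concerns one sphere, of radius $a$. The Stokes flow due to its translation with velocity $W$ has the same vorticity as the field $\frac{3a}{2|x|}W$. When tested against a divergence-free field, the Dirichlet form only involves vorticities. So Stokes' law, with an error bound, follows from Green's formula for a \emph{scalar} radial function. We need no pressure, no Bogovskii operator and no Stokes problem in an annulus. The second observation is that $u^N$ almost solves a Stokes-Brinkman problem whose coefficient is a bounded, nonnegative, smeared version of $\rho^N$. If this coefficient is kept in the dual problem, no term has to be absorbed, and no smallness is needed.

I have not found these two steps in earlier work. The other ingredients are known. The duality argument, and the plan of correcting the test function near each sphere, are taken from \cite{MH}, the latter going back to \cite{CM,Allaire,DGR}. Truncating a vector potential is a classical device, applied to small bodies in \cite{HMS,HI}. The profile that we truncate is that of Stokes' solution \cite[\S20]{LL}, and our scalar function is a variant of the corrector of \cite{CM}. Smeared empirical densities and their $H^{-1}$ distance to $\rho$ are used for instance in \cite{HH}. Beyond standard facts on Sobolev spaces, the only result that we quote is the $W^{2,s}$ estimate for the Stokes problem in the fixed domain $\Omega$.

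\medskip

Section \ref{sec_prelim} contains the duality lemma and the computation around one sphere. Both theorems are proved in Section \ref{sec_proofs}, and Section \ref{sec_final} comments on the statements.

\medskip

We end with some notation. The norm of $\mathcal C^{0,1}(\bar\Omega)$ is $\|\cdot\|_{\Lip}$, and $(u)_U$ is the mean of $u$ on a set $U$. We denote by $D_0(\Omega)$ the space of divergence-free fields in $H^1_0(\Omega)$. For $\kappa\in L^\infty(\Omega)$, we set
$$
b_\kappa(v,w)=\int_\Omega\nabla v:\nabla w+\int_\Omega\kappa\,v\cdot w .
$$
In weak form, \eqref{brinkman} says that $\bar u\in D_0(\Omega)$ and $b_\rho(\bar u,w)=\int_\Omega j\cdot w$ for all $w\in D_0(\Omega)$. Likewise, \eqref{stokes} says that $u^N\in D_0(\Omega)$, that $u^N=V_i^N$ in $B_i^N$, and that
\begin{equation}\label{weak}
\int_\Omega\nabla u^N:\nabla\varphi=0\quad\text{for all $\varphi\in D_0(\Omega)$ vanishing in every $B_i^N$.}
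\end{equation}

\section{Preliminary results}\label{sec_prelim}

\subsection{The Stokes-Brinkman problem in $\Omega$}

We use Cattabriga's theorem in the following form \cite[Theorem IV.6.1]{Galdi}. If $s\in[2,\infty[$, $f\in L^s(\Omega)$, and $w\in D_0(\Omega)$ satisfies $b_0(w,\varphi)=\int_\Omega f\cdot\varphi$ for all $\varphi\in D_0(\Omega)$, then
\begin{equation}\label{cattabriga}
\|w\|_{W^{2,s}(\Omega)}\leq C(\Omega,s)\|f\|_s .
\end{equation}
The next lemma is a version of the duality lemma of \cite{MH}, which we prove for completeness.

\begin{lemma}\label{lem_dual}
Let $\kappa\in L^\infty(\Omega)$ satisfy $0\leq\kappa\leq M$.
\begin{enumerate}
\item[(i)] Let $s\in\,]3,\infty[$ and $f\in L^s(\Omega)$. The unique $w\in D_0(\Omega)$ such that $b_\kappa(w,\varphi)=\int_\Omega f\cdot\varphi$ for all $\varphi\in D_0(\Omega)$ belongs to $\mathcal C^1(\bar\Omega)$, and $\|w\|_{\Lip}\leq C(\Omega,s,M)\|f\|_s$.
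\item[(ii)] For $p\in\,]1,3/2[$ and $v\in D_0(\Omega)$,
$$
\|v\|_p\leq C(\Omega,p,M)\sup\left\{|b_\kappa(v,w)|\;:\;w\in D_0(\Omega)\cap\mathcal C^1(\bar\Omega),\ \|w\|_{\Lip}\leq1\right\}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\kappa\geq0$, the Lax-Milgram lemma gives $w$, with $\|w\|_{H^1}\leq C\|f\|_2$. This field solves the Stokes problem with source $f-\kappa w$. By \eqref{cattabriga} with exponent $2$, we get $\|w\|_\infty\leq C\|w\|_{H^2}\leq C\|f\|_2$. By \eqref{cattabriga} with exponent $s$, we then get $\|w\|_{W^{2,s}}\leq C\|f\|_s$. As $W^{2,s}(\Omega)\subset\mathcal C^1(\bar\Omega)$, this proves (i).

For (ii), note that the conjugate exponent $p'$ is larger than $3$. If $\|f\|_{p'}\leq 1$ and $w$ is given by (i), then $\int_\Omega v\cdot f=b_\kappa(v,w)$ and $\|w\|_{\Lip}\leq C$. Take the supremum over $f$.
\end{proof}

\subsection{Stokes' law around one sphere}

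In this subsection $0<2a\leq d$, $B=B(0,a)$, $U=B(0,d)$ and $r=|x|$. The letter $C$ stands for absolute constants.

\begin{lemma}\label{lem_sphere}
To each divergence-free $w\in\mathcal C^1(\bar U)$ one can associate a divergence-free $Tw\in H^1_0(U)$, equal to $w$ in $B$, with the following properties.
\begin{enumerate}
\item[(i)] If $W$ is a constant vector, then $\|\nabla TW\|_{L^2(U)}^2\leq Ca|W|^2$.
\item[(ii)] If $u\in H^1(U)$ is divergence-free and equal to a constant $V$ in $B$, then
\begin{multline*}
\left|\int_U\nabla u:\nabla Tw-6\pi a\,w(0)\cdot\big(V-(u)_U\big)\right|\\
\leq \frac{Ca}{\sqrt d}\Big(|w(0)|+d\,\|\nabla w\|_{L^\infty(U)}\Big)\|\nabla u\|_{L^2(U)}.
\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Fix a smooth function $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty[$. Define the radial function
$$
\theta=1\quad\text{for }r\leq a,\qquad
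\theta=\left(\frac{3a}{2r}-\frac{a^3}{2r^3}\right)\chi\Big(\frac rd\Big)\quad\text{for }r\geq a.
$$
The second expression has value $1$ and derivative $0$ at $r=a$, so $\nabla\theta$ is Lipschitz. Moreover $|\nabla^k\theta|\leq Ca/r^{k+1}$ in $U\setminus B$ for $k=0,1,2$. We set
$$
Aw(x)=\int_0^1t\,w(tx)\times x\,{\rm d}t,\qquad Tw=\curl(\theta Aw).
$$
Since $\div w=0$, we have $\curl_x[t\,w(tx)\times x]=\partial_t[t^2w(tx)]$, and hence $\curl Aw=w$. Thus $Tw=\theta w+\nabla\theta\times Aw$. This field is linear in $w$, Lipschitz, divergence-free, compactly supported in $U$, and equal to $w$ in $B$.

Write $w=W+\tilde w$ with $W=w(0)$, and let $L=\|\nabla w\|_{L^\infty(U)}$. Then $AW=\frac12W\times x$, while $|\tilde w|+|\nabla A\tilde w|\leq CLr$ and $|A\tilde w|\leq CLr^2$. The product rule gives
\begin{equation}\label{pointwise}
|\nabla TW|\leq \frac{Ca|W|}{r^2},\qquad |\nabla T\tilde w|\leq\frac{CaL}{r}\qquad\text{in }U\setminus B.
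\end{equation}
As $\nabla TW=0$ in $B$, integrating the square of the first bound proves (i).

\medskip

\emph{Comparison with a scalar function.} Let $h$ be the radial function which vanishes on $\partial U$ and has gradient
$$
\nabla h=\frac{3a}2\left(\frac1{d^3}-\frac1{\max(r,a)^3}\right)x .
$$
This gradient is Lipschitz and vanishes on $\partial U$, and $-\Delta h=6\pi a\big(\mathbf 1_B/|B|-1/|U|\big)$ in $U$. By Green's formula,
\begin{equation}\label{green}
\int_U\nabla u:\nabla(hW)=6\pi a\,W\cdot\big(V-(u)_U\big).
\end{equation}
So the left-hand side in (ii) is $|\int_U\nabla u:\nabla\varphi|$, where $\varphi=Tw-hW\in H^1_0(U)$. Because $\div u=0$ in $U$ and $\curl u=0$ in $B$,
\begin{equation}\label{curlcurl}
\int_U\nabla u:\nabla\varphi=\int_{U\setminus B}\curl u\cdot\curl\varphi .
\end{equation}

It remains to bound $\curl\varphi$. The field $\theta\,W\times x$ is divergence-free, so that
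$$
\curl TW=-\frac12\Delta(\theta\,W\times x)=-\frac12\Big(\theta''+\frac4r\theta'\Big)W\times x=\frac{3a}{2r^3}\,W\times x\qquad\text{for }a<r<\frac d2 .
$$
On the other hand,
$$
\curl(hW)=\nabla h\times W=\frac{3a}2\Big(\frac1{r^3}-\frac1{d^3}\Big)W\times x\qquad\text{for }a<r<d.
$$
The terms in $r^{-3}$ cancel, so $|\curl(TW-hW)|\leq Ca|W|/d^2$ for $a<r<d/2$. For $d/2\leq r<d$, each of the two curls satisfies this bound, the first one by \eqref{pointwise}. Adding the contribution of $T\tilde w$, we obtain
$$
|\curl\varphi|\leq Ca\left(\frac{|W|}{d^2}+\frac Lr\right)\ \text{ in }U\setminus B,
\qquad\text{hence}\qquad
\|\curl\varphi\|_{L^2(U\setminus B)}\leq\frac{Ca}{\sqrt d}\big(|W|+dL\big).
$$
The Cauchy-Schwarz inequality in \eqref{curlcurl} proves (ii).
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec_proofs}

Fix $N\geq N_0$. We drop the superscript $N$ from $x_i^N,B_i^N,V_i^N$. The symbol $\lesssim$ hides constants with the dependence allowed for $K$ in the theorem being proved. Set
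$$
a_i=\frac{r_i^N}N,\qquad d=\frac{C_0}{2N^{1/3}},\qquad U_i=B(x_i,d).
$$
By \eqref{H1}, the balls $U_i$ are disjoint and contained in $\Omega$. By \eqref{H2} and $N\geq N_0$, we have $2a_i\leq d$. We denote by $T_i$ the map of Lemma \ref{lem_sphere} for the pair $B_i\subset U_i$, and we extend $T_iw$ by zero outside $U_i$. Finally, we introduce the smeared density
$$
\sigma^N=\sum_{i=1}^N 6\pi a_i\frac{\mathbf 1_{U_i}}{|U_i|}.
$$
It is obtained from $\rho^N$, whose mass is at most $6\pi R_0$, by moving mass a distance at most $d$. Hence
\begin{equation}\label{sigma}
0\leq\sigma^N\leq\frac{36R_0}{C_0^3},\qquad
\|\sigma^N-\rho^N\|_*\leq6\pi R_0d\lesssim\frac1{N^{1/3}} .
\end{equation}

\subsection{An approximate Stokes-Brinkman equation}

Both theorems rest on the following proposition.

\begin{prop}\label{prop_main}
We have $\|u^N\|_{H^1(\Omega)}\lesssim E_0$. Moreover, for all $w\in D_0(\Omega)\cap\mathcal C^1(\bar\Omega)$, the remainder $R^N(w):=b_{\sigma^N}(u^N,w)-\langle j^N,w\rangle$ satisfies
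$$
|R^N(w)|\lesssim\frac{E_0}{N^{1/3}}\|w\|_{\Lip}.
$$
\end{prop}

\begin{proof}
Let $z=\sum_iT_iV_i$. Taking $\varphi=u^N-z$ in \eqref{weak} and using Lemma \ref{lem_sphere}(i), we find
$$
\|\nabla u^N\|_2^2\leq\|\nabla z\|_2^2\lesssim\sum_{i=1}^Na_i|V_i|^2\leq R_0E_0^2 .
$$
With Poincar\'e's inequality, this proves the first claim.

Next, take $\varphi=w-\sum_iT_iw$ in \eqref{weak}. By the definitions of $j^N$ and $\sigma^N$, this gives
\begin{align*}
R^N(w)={}&\sum_{i=1}^N\left[\int_{U_i}\nabla u^N:\nabla T_iw-6\pi a_i\,w(x_i)\cdot\big(V_i-(u^N)_{U_i}\big)\right]\\
&+\sum_{i=1}^N\int_{U_i}\sigma^Nu^N\cdot\big(w-w(x_i)\big).
\end{align*}
We bound the first sum by Lemma \ref{lem_sphere}(ii) and the second by \eqref{sigma}:
$$
|R^N(w)|\lesssim\left(\frac1{N\sqrt d}\sum_{i=1}^N\|\nabla u^N\|_{L^2(U_i)}+d\,\|u^N\|_1\right)\|w\|_{\Lip}
\lesssim\left(\frac1{\sqrt{Nd}}+d\right)E_0\|w\|_{\Lip}.
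$$
Both $(Nd)^{-1/2}$ and $d$ are constant multiples of $N^{-1/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $w\in D_0(\Omega)\cap\mathcal C^1(\bar\Omega)$ with $\|w\|_{\Lip}\leq1$. Subtracting the weak form of \eqref{brinkman} from the definition of $R^N(w)$, we get
\begin{equation}\label{identity}
b_{\sigma^N}(u^N-\bar u,w)=R^N(w)+\langle j^N-j,w\rangle+\int_\Omega(\rho-\sigma^N)\,\bar u\cdot w .
\end{equation}
By Lemma \ref{lem_dual}(i) with $\kappa=\rho$ and $s=q$, we have $\|\bar u\cdot w\|_{\Lip}\lesssim\|j\|_q$. So Proposition \ref{prop_main} and \eqref{sigma} yield
$$
|b_{\sigma^N}(u^N-\bar u,w)|\lesssim\frac{E_0}{N^{1/3}}+\|j^N-j\|_*+\left(\|\rho^N-\rho\|_*+\frac1{N^{1/3}}\right)\|j\|_q .
$$
The estimate now follows from Lemma \ref{lem_dual}(ii) with $\kappa=\sigma^N$ and $M=36R_0/C_0^3$.

If $\rho^N$ converges weakly to $\rho$ along a subsequence, then so does $\sigma^N$, by \eqref{sigma}. Hence $\|\rho\|_\infty\leq36R_0/C_0^3$, which proves the last assertion. \qed

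\subsection{Proof of Theorem \ref{thm2}}

Let $w$ be as above, and let $g=\rho-\sigma^N$, extended by zero outside $\Omega$. Adding $\int_\Omega g\,(u^N-\bar u)\cdot w$ to both sides of \eqref{identity} gives
\begin{equation}\label{identity2}
b_\rho(u^N-\bar u,w)=R^N(w)+\langle j^N-j,w\rangle+\int_\Omega g\,u^N\cdot w .
\end{equation}
Let $\psi=\frac1{4\pi|x|}*g$ be the Newtonian potential of $g$. The kernel and its gradient are locally integrable, so $\|\psi\|_{\Lip}\lesssim\|g\|_\infty\lesssim1$. Therefore
$$
\int_{\mathbb R^3}|\nabla\psi|^2=\int_\Omega g\,\psi\lesssim\|g\|_*\lesssim\|\rho^N-\rho\|_*+\frac1{N^{1/3}} .
$$
By Proposition \ref{prop_main}, the function $u^N\cdot w$ belongs to $H^1_0(\Omega)$, with norm $\lesssim E_0$. Thus
$$
\left|\int_\Omega g\,u^N\cdot w\right|=\left|\int_\Omega\nabla\psi\cdot\nabla(u^N\cdot w)\right|\lesssim\left(\|\rho^N-\rho\|_*+\frac1{N^{1/3}}\right)^{1/2}E_0 .
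$$
Since $N^{-1/3}\leq N^{-1/6}$, the same bound holds for $|R^N(w)|$. We conclude by applying Lemma \ref{lem_dual}(ii) with $\kappa=\rho$ to \eqref{identity2}. \qed

\section{Final remarks}\label{sec_final}

We first explain why the factor $\|j\|_q$ in Theorem \ref{thm1} is needed, even when $R_0/C_0^3$ is small and $(\rho,j)$ is the limit of $(\rho^N,j^N)$. Suppose that the estimate held without it, with $K=K(R_0,C_0,p,q,\Omega)$. Multiply all velocities by $\lambda$, divide the estimate by $\lambda$, and let $\lambda\to\infty$. The density term disappears, leaving
\begin{equation}\label{false}
\|u^N-\bar u\|_p\leq K\left[\|j^N-j\|_*+\frac{\|j\|_q+E_0}{N^{1/3}}\right].
\end{equation}

Take a cube $Q\Subset\Omega$ and a nonzero divergence-free field $V\in\mathcal C_c^\infty(Q)$. Place the centres on regular grids filling $Q$, with $r_i^N$ equal to a small constant and $V_i^N=V(x_i^N)$. Then $\rho$ is a positive multiple of $\mathbf 1_Q$, and $j=\rho V$. Replacing $(r_i^N,V_i^N)$ by $(r_i^N/2,2V_i^N)$ gives a second sequence with the same fluxes and with limiting density $\rho/2$. The two limiting velocities $\bar u$ and $\bar u'$ differ. Otherwise, subtracting their equations would give $\int_\Omega\rho|\bar u|^2=0$, and testing \eqref{brinkman} with $V$ would then give $\int_\Omega\rho|V|^2=0$.

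Now follow the second sequence for $N\leq n$ and the first one for $N>n$. The resulting sequence has limit $(\rho,j)$ and satisfies \eqref{H1}--\eqref{H3} uniformly in $n$. Apply \eqref{false} to it at $N=n$, and let $n\to\infty$. The right-hand side tends to $0$, whereas the left-hand side tends to $\|\bar u'-\bar u\|_p>0$ by Theorem \ref{thm1}. This is a contradiction.

\medskip

As in \cite{MH}, rates in $L^p(\Omega)$ for $3/2\leq p<6$ follow by interpolating our estimates with the bound on $u^N-\bar u$ in $H^1_0(\Omega)\subset L^6(\Omega)$. We have not considered the variants in dual H\"older norms that are indicated at the end of that paper.

\end{document}
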